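\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath,amsfonts}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\overline{\mathbb{F}}_q}
\newcommand{\Fr}{\mathbf{F}}
\newcommand{\XX}{\overline{X}}
\newcommand{\CC}{\overline{C}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Minimal del Pezzo surfaces and cubic curves]{Minimal del Pezzo surfaces of degree $2$ and cubic curves over finite fields}
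\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a del Pezzo surface of degree $2$ over $\F_q$. The Frobenius element defines a conjugacy class in the Weyl group $W(E_7)$, and $X$ is minimal for $18$ of the classes. We give a short proof of the theorem of Trepalin, in the form completed by Loughran and Trepalin, which says for which $q$ each of these classes occurs. Up to the Geiser twist, all the surfaces come from one construction, whose input is a few points in the group of a plane cubic curve. Every step can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\F_q$, and let $X$ be a del Pezzo surface of degree $2$ over it, with base change $\XX$ to $\FF$. The Frobenius element $\Fr$ acts on $\Pic(\XX)$ and generates a cyclic subgroup $\Gamma$ of the Weyl group $W(E_7)$. The conjugacy class of $\Fr$ is called the \textit{type} of $X$. It determines the zeta-function of $X$, and one would like to know which types occur over a given field.

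Following \cite{Tr16}, we number the $60$ types in the order of Carter's table \cite{Car72}. Minimal surfaces have one of the $18$ types listed in Table~\ref{table1}. Those of types $31$, $35$, $40$, $43$--$45$ are conic bundles, and those of types $49$--$60$ have invariant Picard number $\rho(\XX)^{\Gamma} = 1$.

Trepalin \cite[Theorem 1.1]{Tr16} solved the existence problem for these types, with some restrictions on $q$ for four of them. For conic bundles he starts from an existence theorem of Rybakov \cite{Ry05} and makes the anticanonical class ample by a sequence of elementary transformations, with a case analysis at each step. For the other types he twists by the Geiser involution and uses surfaces constructed by various methods in \cite{Ry05}, \cite{SD10}, \cite{RT17} and \cite{BFL19}. The restrictions on $q$ were removed in \cite{Tr20} and \cite{LT20}, which build on this proof and treat the non-minimal types as well. For odd $q$ there is a second proof, due to Bergvall \cite{Be22}, which relies on his computation of the equivariant cohomology of the moduli space of marked surfaces.

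Our purpose is to give a direct proof of the following statement, valid in every characteristic and independent of the results just listed.

\begin{theorem}
\label{main}
Let the types be numbered as in Table~\ref{table1}. Among del Pezzo surfaces of degree $2$ over $\F_q$,
\begin{enumerate}
\item type $49$ occurs if and only if $q \geqslant 9$;
\item type $31$ occurs if and only if $q \geqslant 5$;
\item each of the types $35$, $40$, $50$, $53$, $55$, $60$ occurs if and only if $q \geqslant 3$;
\item the types $43$, $44$, $45$, $51$, $52$, $54$, $56$, $57$, $58$, $59$ occur for every $q$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains all seven assertions of \cite[Theorem 1.1]{Tr16}. It also covers the cases left open there: type $35$ for $q = 3$, types $51$ and $58$ for even $q$, and type $56$ for $q \not\equiv 1 \pmod 6$. These cases are known (see \cite[Theorem 1.2]{LT20}), and here they need no separate treatment.
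\end{remark}

To realise an element $w \in W(E_7)$ we map the root lattice to the group of a plane cubic, in such a way that $w$ becomes $\Fr$ and no root goes to zero (Proposition~\ref{criterion}). This principle is not ours. The description of a rational surface by the restriction of its Picard group to an anticanonical curve is classical (see \cite{Lo81}, \cite{Sh91}, \cite{McM07}), and single types were constructed from points of a cuspidal cubic in \cite{Tr16} and \cite{BFL19}. The closest work is that of Karras \cite{Kar26}. He proves the same criterion for surfaces of degree $1$ and cuspidal cubics, and produces homomorphisms from a normal basis, by a counting argument for $q \geqslant 8$ and by a computer check for $q = 4, 5, 7$.

What we add is a way to write the homomorphisms down for every admissible $q$. We allow nodal and smooth cubics too, and use three descriptions of the root lattice. Ten types then reduce to finding six points and three points with the same sum, such that none of the three is a sum of two of the six. Four types are signed permutations, and for the last four the lattice is a cyclic module. For non-existence we combine observations from \cite{Tr16} and \cite{KR16} with two short arguments over $\F_2$ and $\F_8$.

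The paper is organised in the following way.

Section~2 contains the criterion and its reformulation in terms of nine points.

Section~3 deals with conic bundles, and with types $50$ and $52$, whose Geiser twists are conic bundles.

Section~4 deals with the remaining types and ends with the proof of Theorem~\ref{main}.

Appendix~A lists the minimal types and their characteristic polynomials.

\section{Points on a cubic curve}

In this section we reduce the construction of surfaces to a question about abelian groups.

Let $N$ be the lattice with orthogonal basis $\ell, e_1, \ldots, e_7$, where $\ell^2 = 1$ and $e_i^2 = -1$. Put $K = -3\ell + \sum e_i$ and $\Lambda = K^{\perp}$. Up to the sign of the form, $\Lambda$ is the root lattice $E_7$, and its \textit{roots} are the $126$ vectors of square $-2$. The group $W = W(E_7)$ is both the full isometry group of $\Lambda$ and the group of isometries of $N$ fixing $K$.

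We use the following standard facts (see \cite[Chapter IV]{Man86} and \cite{Dem80}). Del Pezzo surfaces of degree $2$ over $\FF$ are exactly the blowups $S$ of $\Pro^2$ at seven distinct points, no three on a line and no six on a conic. Every \textit{marking} of $S$, that is, every isometry $N \cong \Pic(S)$ taking $K$ to $K_S$, comes from such a blowup, with $\ell$ the pullback of a line and $e_i$ the exceptional curves. The system $|-K_S|$ defines a double cover of $\Pro^2$, whose involution $\gamma$, the \textit{Geiser involution}, acts on $\Lambda$ as $-1$.

We say that $w \in W$ \textit{occurs} over $\F_q$ if $\Fr$ acts as $w$ for some del Pezzo surface $X$ of degree $2$ over $\F_q$ and some marking of $\XX$. A superscript $\Fr$ denotes the conjugate of a variety, a map or a divisor class.

\begin{lemma}
\label{descent}
Let $S$ be a marked del Pezzo surface of degree $2$ over $\FF$, and let $g \colon S^{\Fr} \to S$ be an isomorphism. Then the element $D \mapsto g_*(D^{\Fr})$ of $W$ occurs over $\F_q$.
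\end{lemma}

\begin{proof}
Choose $n$ such that $S$ and $g$ are defined over $\F_{q^n}$. The automorphism $g \circ g^{\Fr} \circ \dots \circ g^{\Fr^{n-1}}$ is linear in a pluri-anticanonical embedding over this finite field, so it has finite order $m$. After replacing $n$ by $mn$ it becomes the identity. Thus $g$ is a Galois descent datum, and it is effective because $S$ is projective (see \cite[\S 4.4]{Po17}).
\end{proof}

Taking $S = \XX$ and $g = \gamma$ we recover the \textit{Geiser twist} of \cite{BFL19} and \cite{Tr16}.

\begin{corollary}
\label{twist}
An element $w$ occurs over $\F_q$ if and only if $-w$ does.
\end{corollary}

Let $C$ be a Weierstrass cubic over $\F_q$, possibly singular, and let $G$ be the group of its smooth $\FF$-points, with zero element $O$. The map $x \mapsto [x] - [O]$ identifies $G$ with $\Pic^0(\CC)$. The endomorphisms $\Fr^d - 1$ of $G$ are non-constant, hence surjective.

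\begin{proposition}[{cf. \cite[Theorem A]{Kar26}}]
\label{criterion}
Let $w \in W$, and let $\chi \colon \Lambda \to G$ be a homomorphism such that $\chi \circ w = \Fr \circ \chi$ and $\chi(\alpha) \ne 0$ for every root $\alpha$. Then $w$ and $-w$ occur over $\F_q$.
\end{proposition}

\begin{proof}
Extend $\chi$ to $N = \Lambda \oplus \Z e_7$ by choosing $\chi(e_7)$ with $(\Fr - 1)\chi(e_7) = \chi(we_7 - e_7)$. Then $\chi \circ w = \Fr \circ \chi$ on all of $N$. Put $p_i = \chi(e_i)$ and define a homomorphism
$$
r \colon N \to \Pic(\CC), \qquad r(v) = [\chi(v)] - [O] - (K \cdot v)[O].
$$
We have $r(wv) = r(v)^{\Fr}$ and $r(e_i) = [p_i]$, and $r$ vanishes on no root.

The class $r(\ell)$ has degree $3$, so it embeds $\CC$ in $\Pro^2$ as a cubic. If two of the points $p_i$ coincided, or three were on a line, or six were on a conic, then $r$ would vanish on a root
$$
e_i - e_j, \qquad \ell - e_i - e_j - e_k \qquad \text{or} \qquad 2\ell - e_{i_1} - \ldots - e_{i_6}.
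$$
Hence the blowup $S$ of these points is a marked del Pezzo surface of degree $2$. It contains $\CC$ as an anticanonical curve, and $r$ is the restriction map. Its conjugate $S^{\Fr}$ is obtained by embedding $\CC$ by $r(\ell)^{\Fr} = r(w\ell)$ and blowing up the points $\Fr p_i$.

The surface $S$ has the same description. Indeed, let $\pi \colon S \to \Pro^2$ be the morphism given by $w\ell$, which contracts the curves of classes $we_i$. The curve $\pi(\CC)$ is a cubic, so it spans the plane, and $\pi|_{\CC}$ is given by the complete linear system of $r(w\ell)$. The curve of class $we_i$ meets $\CC$ at $\Fr p_i$, because $r(we_i) = [\Fr p_i]$. We obtain an isomorphism $S^{\Fr} \to S$ taking $\ell^{\Fr}$ to $w\ell$ and $e_i^{\Fr}$ to $we_i$. It remains to apply Lemma~\ref{descent} and Corollary~\ref{twist}.
\end{proof}

Write $n_d = |G(\F_{q^d})|$. The \textit{degree} of a point of $G$ is the length of its $\Fr$-orbit, and points of degree $1$ are called \textit{rational}. We shall use the following cubics (see \cite[Chapters III and V]{Si09} for their basic properties).

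\begin{example}
\label{singular}
The three singular cubics exist over every $\F_q$. The cuspidal one gives the additive group $G_0 = \FF$, with $\Fr x = x^q$. The split and non-split nodal ones give groups $G_+$ and $G_-$. Both are isomorphic to $\FF^{\,*}$, which we write additively, and $\Fr$ acts on $G_{\pm}$ as multiplication by $\pm q$. If $f$ is a product of cyclotomic polynomials, then the kernel of $f(\Fr)$ has order $q^{\deg f}$ in $G_0$, and is cyclic of order $|f(\pm q)|$ in $G_{\pm}$. In particular, for $G_{\pm}$ we have
$$
n_1 = q \mp 1, \qquad n_2/n_1 = q \pm 1, \qquad n_3/n_1 = q^2 \pm q + 1.
$$
\end{example}

\begin{example}
\label{elliptic}
For types $31$, $49$ and $53$ over a few small fields we need more rational points. There are elliptic curves with $G(\F_q)$ cyclic of the following orders.
$$
\begin{array}{c|cccccccc}
q & 3 & 4 & 5 & 7 & 8 & 11 & 13 & 16 \\
\hline
n_1 & 7 & 6 & 10 & 10 & 10 & 18 & 19 & 22
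\end{array}
$$
For $q = 3$ take $y^2 = x^3 - x + 1$. The others exist because for every integer $\tau$ prime to $q$ with $\tau^2 \leqslant 4q$ some elliptic curve has $n_1 = q + 1 - \tau$ (see \cite[Theorem 4.1]{Wa69}). All the orders except $18$ are squarefree, and for $q = 11$ the Weil pairing excludes a subgroup $(\Z/3\Z)^2$. For $q = 3$ and $q = 4$ the formula $n_3 = q^3 + 1 - \tau^3 + 3q\tau$ gives $n_3/n_1 = 4$ and $9$ respectively.
\end{example}

The \textit{trace} of a point $x$ of degree $d$ is $\Tr_d x$, where $\Tr_d = 1 + \Fr + \ldots + \Fr^{d-1}$.

\begin{lemma}
\label{points}
Let $d$ be a prime.
\begin{enumerate}
\item[(i)] For a rational point $s$ the equation $\Tr_d y = s$ has $n_d/n_1$ solutions. Each of them either has degree $d$, or is rational and satisfies $dy = s$. So if $G(\F_q)$ is cyclic, then at least $n_d/n_1 - d$ points of degree $d$ have trace $s$.
\item[(ii)] If $d$ is odd and $x$ has degree $d$, then any sum of two distinct conjugates of $x$ has degree $d$.
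\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the identity $\Tr_d \circ (\Fr - 1) = \Fr^d - 1$ and the surjectivity of $\Fr - 1$ and $\Fr^d - 1$. For (ii), if $x + \Fr^k x$ is rational, then applying $\Fr^k$ gives $\Fr^{2k}x = x$, so $d$ divides $k$.
\end{proof}

For a finite set $A \subset G$ we denote by $\Sigma A$ the sum of its elements. A \textit{pair sum} of $A$ is a sum of two distinct elements of $A$.

\begin{definition}
A \textit{good pair} consists of $\Fr$-stable sets $A, B \subset G$ with $|A| = 6$ and $|B| = 3$, not necessarily disjoint, such that $\Sigma A = \Sigma B$ and no pair sum of $A$ lies in $B$. Its \textit{shape} is the list of the lengths of the $\Fr$-orbits in $A$ and in $B$. For example, the shape $(2,1^4; 3)$ means that $A$ consists of an orbit of length $2$ and four rational points, and that $B$ is a single orbit.
\end{definition}

\begin{proposition}
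\label{nine}
Suppose that there is a good pair whose shape has entries $d_1, \ldots, d_m$. Then an element $w \in W$ with characteristic polynomial $(t-1)^{-2}\prod (t^{d_i} - 1)$ on $\Lambda$ occurs over $\F_q$, and so does $-w$.
\end{proposition}

\begin{proof}
We use a classical model of $E_7$. Let $a_1, \ldots, a_6, b_1, b_2, b_3$ be the standard basis of $\Z^9$, and consider the lattice
$$
\{ v \in \Z^9 \mid v_1 + \ldots + v_6 = 2(v_7 + v_8 + v_9) \} \,/\, \Z(1, \ldots, 1)
$$
with the quadratic form $\sum v_i^2 - \frac{1}{9}\left(\sum v_i\right)^2$. The vectors
$$
a_1 - a_2, \quad \ldots, \quad a_5 - a_6, \quad a_5 + a_6 + b_3, \quad b_2 - b_3
$$
form a basis whose Gram matrix is the Cartan matrix of $E_7$. So we may identify this lattice with $\Lambda$, changing the sign of the form. Its $30 + 6 + 90$ roots are
$$
a_i - a_j, \qquad b_k - b_l, \qquad \pm(a_i + a_j + b_k) \qquad (i \ne j,\ k \ne l).
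$$
Let $A = \{x_1, \ldots, x_6\}$ and $B = \{y_1, y_2, y_3\}$. Since $\Sigma A = \Sigma B$, the rule $a_i \mapsto x_i$, $b_k \mapsto -y_k$ defines a homomorphism $\chi \colon \Lambda \to G$. Its values on the roots are $x_i - x_j$, $y_l - y_k$ and $\pm(x_i + x_j - y_k)$, and these are non-zero. Let $w$ permute the $a_i$ and the $b_k$ as $\Fr$ permutes the $x_i$ and the $y_k$. Then $w$ has the stated characteristic polynomial, and Proposition~\ref{criterion} applies.
\end{proof}

The minimal type obtained from each shape that we use is recorded in Table~\ref{table1}.

\section{The conic bundle case}

In this section we treat the six minimal conic bundles, together with types $50$ and $52$. Four of these types come from good pairs.

\begin{lemma}
\label{CBpairs}
Type $31$ occurs for $q \geqslant 5$, type $40$ occurs for $q \geqslant 3$, and types $43$ and $45$ occur for all $q$.
\end{lemma}

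\begin{proof}
By Proposition~\ref{nine} it is enough to find a good pair of the indicated shape.

\smallskip
\textit{Type $31$, shape $(1^6; 2,1)$.} Take $G_-$ if $q \geqslant 9$, and the curve of Example~\ref{elliptic} if $q = 5, 7, 8$. Then $G(\F_q)$ has a generator $c$ of order at least $10$. The set $A = \{0, c, \ldots, 5c\}$ has sum $15c$ and pair sums $c, \ldots, 9c$. By Lemma~\ref{points}(i) there is a point $y$ of degree $2$ and trace $15c$: in the first case $n_2/n_1 > 2$, and in the second $15c$ is not divisible by $2$ in $G(\F_q) \cong \Z/10\Z$. Put $B = \{0, y, \Fr y\}$.

\smallskip
\textit{Type $40$, shape $(2,1^4; 3)$.} Take $G_-$. For $q \geqslant 3$ we have $n_1 \geqslant 4$, $n_2 > n_1$ and $n_3/n_1 > 3$. Let $A$ consist of any orbit of length $2$ and any four rational points, and let $B$ be the orbit of a point of degree $3$ and trace $\Sigma A$. The pair sums have degree at most $2$, so they are not in $B$.

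\smallskip
\textit{Type $43$, shape $(5,1; 2,1)$.} Take $G_0$, and let $B$ consist of any orbit of length $2$ and any rational point. Let $A$ consist of the orbit of a point $x$ of degree $5$ and the rational point $\Sigma B - \Tr_5 x$. All pair sums have degree $5$ by Lemma~\ref{points}(ii).

\smallskip
\textit{Type $45$, shape $(3,3; 2,1)$.} For $q = 2$ take $A = \F_8 \setminus \F_2$ and $B = \F_4 \setminus \{1\}$ in $G_0$. Both sets have sum $1$, and the pair sums lie in $\F_8 \setminus \{0\}$, which is disjoint from $B$.

For $q \geqslant 3$ take $G_-$, a generator $c$ of $G(\F_q)$, and a generator $x$ of the kernel of $\Tr_3$. The order $q^2 - q + 1$ of $x$ is odd and greater than $n_1$, so $x$ and $2x$ have degree $3$. The points $x$ and $x + c$ have different traces $0$ and $3c$. Hence their orbits form a set $A$ of six points with $\Sigma A = 3c$. A pair sum differs by a rational point from some $\Fr^i x + \Fr^j x$, possibly with $i = j$, so it has degree $3$ by Lemma~\ref{points}(ii). Put $B = \{y, \Fr y, 3c - y - \Fr y\}$ for any $y$ of degree $2$.
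\end{proof}

For the other types we use coordinates adapted to a conic bundle. On a marked surface the class $h = \ell - e_7$ defines a conic bundle with six singular fibres, whose components have classes $e_i$ and $h - e_i$ for $1 \leqslant i \leqslant 6$. The vectors
$$
\delta = -K - h, \qquad \eps_i = e_i - \tfrac{1}{2}h \qquad (1 \leqslant i \leqslant 6)
$$
form an orthogonal basis of $\Lambda \otimes \Q$. The roots are $\pm\delta$, the $60$ vectors $\pm\eps_i \pm \eps_j$ with $i \ne j$, and $64$ of the vectors $\frac{1}{2}(\pm\delta \pm \eps_1 \pm \ldots \pm \eps_6)$, which we call \textit{half-integral} roots. The reflections in the roots $\eps_i \pm \eps_j$ generate the subgroup $W(D_6) \subset W$. It fixes $h$ and $\delta$, and consists of the signed permutations of the $\eps_i$ with an even number of sign changes.

A \textit{negative cycle} of length $d$ has the form $\eps_{i+1} \mapsto \ldots \mapsto \eps_{i+d} \mapsto -\eps_{i+1}$, and contributes $t^d + 1$ to the characteristic polynomial. We write $[d_1, \ldots, d_m]$ for the product of negative cycles of lengths $d_1, \ldots, d_m$ on consecutive blocks of indices starting from $1$, the other $\eps_i$ being fixed. By Table~\ref{table1} the elements
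$$
[1^6], \qquad [2,2,1,1], \qquad [3,1^3], \qquad [2,4], \qquad -[2,2], \qquad -[2,4]
$$
have types $31$, $35$, $40$, $44$, $50$, $52$ respectively.

\begin{lemma}
\label{CBsigned}
Types $44$ and $52$ occur for all $q$, and types $35$ and $50$ occur for $q \geqslant 3$.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{criterion} with $G = G_0$ for odd $q$ and $G = G_-$ for even $q$. Multiplication by $2$ is bijective on $G$, so we can define $\chi$ by assigning arbitrary values to $\delta$ and the $\eps_i$. Let $M_1$, $M_2$, $M_4$, $M_8$ be the kernels of $\Fr - 1$, $\Fr + 1$, $\Fr^2 + 1$, $\Fr^4 + 1$. Their sum is direct, since $2$ is invertible. By Example~\ref{singular} they are non-zero, except for $M_2$ when $q = 2$. Fix non-zero points $c \in M_1$ and $u \in M_4$, and put $\chi(\delta) = c$. The orbit of $u$ consists of the four distinct points $\pm u$, $\pm\Fr u$.

For $w = [2,4]$ take a non-zero $z \in M_8$, which has degree $8$, and send $\eps_1, \ldots, \eps_6$ to
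$$
u, \quad \Fr u, \quad z, \quad \Fr z, \quad \Fr^2 z, \quad \Fr^3 z.
$$
Then $\chi \circ w = \Fr \circ \chi$. No two of the six points agree up to sign, so $\chi(\eps_i \pm \eps_j) \ne 0$. The image of a half-integral root has $M_1$-component $\pm c/2 \ne 0$.

Now let $q \geqslant 3$, and let $w$ be $[2,2]$ or $[2,2,1,1]$. Take a non-zero point $z$ in $M_1$ or in $M_2$ respectively. Since $|M_4| > 5$, there is a non-zero $u' \in M_4$ outside the orbit of $u$. Send $\eps_1, \ldots, \eps_6$ to
$$
u, \quad \Fr u, \quad u', \quad \Fr u', \quad z, \quad 0.
$$
Again $\chi \circ w = \Fr \circ \chi$, and no two of the six points agree up to sign. The image of a half-integral root has $M_4$-component
$$
\tfrac{1}{2}(\pm u \pm \Fr u \pm u' \pm \Fr u') = \tfrac{1}{2}(1 + \Fr)(\Fr^i u - \Fr^j u')
$$
for some $i$ and $j$. This is non-zero, because $1 + \Fr$ is injective on $M_4$.
\end{proof}

\begin{lemma}
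\label{CBnot}
Type $31$ does not occur for $q \leqslant 4$, and types $35$, $40$, $50$ do not occur for $q = 2$.
\end{lemma}

\begin{proof}
Suppose that $\Fr$ acts on $\Pic(\XX)$ as an element $w \in W(D_6)$. Since the Brauer group of $\F_q$ is trivial, $h$ defines a conic bundle $X \to \Pro^1_{\F_q}$. Its singular fibres are permuted as the pairs $\pm\eps_i$ are. We first count them, as in \cite[Section 2]{Tr16}. For $w = [1^6]$ they lie over six rational points, so $q \geqslant 5$. For $w = [2,2,1,1]$ and $w = [2,2]$ four of them lie over $\Pro^1(\F_{q^2}) \setminus \Pro^1(\F_q)$, so $q \geqslant 3$. With Corollary~\ref{twist}, this settles types $31$, $35$ and $50$.

Let $w = [3,1^3]$ and $q = 2$. The fibre over each of the three points of $\Pro^1(\F_2)$ consists of two conjugate components, so $X(\F_2)$ consists of the three nodes of these fibres. The involution $\gamma$ is defined over $\F_2$, so it fixes one of these nodes, say that of the fibre $E + E'$. Then $\gamma E$ meets $E'$. But $\gamma E \cdot E' = (-K - E) \cdot E' = 0$, so these two $(-1)$-curves are disjoint, a contradiction.
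\end{proof}

\section{The case $\rho(\XX)^{\Gamma} = 1$}

In this section we treat the ten remaining types. Six of them come from good pairs.

\begin{lemma}
\label{R1pairs}
Type $49$ occurs for $q \geqslant 9$, types $53$, $55$, $60$ occur for $q \geqslant 3$, and types $51$, $54$ occur for all $q$.
\end{lemma}

\begin{proof}
We again apply Proposition~\ref{nine}. Points of degree $3$ with a given trace are supplied by Lemma~\ref{points}(i); in $G_+$ there are at least $q^2 + q - 2$ of them.

\smallskip
\textit{Type $49$, shape $(1^6; 1^3)$.} For $q \geqslant 11$ there is a rational point $c$ of order at least $18$: use $G_-$ if $q \geqslant 17$, and Example~\ref{elliptic} otherwise. Put $A = \{0, c, \ldots, 5c\}$ and $B = \{10c, 11c, -6c\}$. Both sums are $15c$, and the pair sums are $c, \ldots, 9c$.

For $q = 9$ take the curve $y^2 = x^3 - x$. It has four points over $\F_3$, so its Frobenius over $\F_9$ is $-3$, and $G(\F_9) \cong (\Z/4\Z)^2$. Put
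$$
A = \{(0,0), (0,2), (1,0), (1,2), (2,0), (2,2)\}, \qquad B = \{(0,0), (0,1), (2,1)\}.
$$
Both sums are $(2,2)$. The pair sums are non-zero and have even second coordinate, so they are not in $B$.

\smallskip
\textit{Type $51$, shape $(6; 3)$.} Take $G_+$, and let $A$ be the orbit of a point $x$ of order $q^6 - 1$. The pair sums are the conjugates of $(1 + q^k)x$ for $k = 1, 2, 3$. Such a point lies in $G(\F_{q^3})$ only if $q^3 + 1$ divides $q^k + 1$, that is, only if $k = 3$. So at most three pair sums have degree $3$. At least four points of degree $3$ have trace $\Sigma A$. Let $B$ be the orbit of one which is not a pair sum.

\smallskip
\textit{Type $53$, shape $(1^6; 3)$.} Take $G_-$ if $q \geqslant 5$, and the curve of Example~\ref{elliptic} if $q = 3, 4$. Then $n_1 \geqslant 6$ and $n_3/n_1 > 3$. Let $A$ be any six rational points, and let $B$ be the orbit of a point of degree $3$ and trace $\Sigma A$.

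\smallskip
\textit{Type $54$, shape $(5,1; 1^3)$.} Let $B$ be any three rational points of $G_-$, and choose $A$ as for type $43$ in Lemma~\ref{CBpairs}. All pair sums have degree $5$.

\smallskip
\textit{Type $55$, shape $(3,3; 1^3)$.} Take $A \subset G_-$ and $c$ as for type $45$ in Lemma~\ref{CBpairs}, so that $\Sigma A = 3c$ and all pair sums have degree $3$. Put $B = \{0, c, 2c\}$.

\smallskip
\textit{Type $60$, shape $(3,3; 3)$.} Take $G_+$. For $q \geqslant 3$ there are at least two rational points, and each is the trace of at least ten points of degree $3$. Let $A$ consist of the orbits of points $x$, $x'$ of degree $3$ with traces $s \ne s'$. Let $B$ be the orbit of a point of degree $3$ and trace $s + s'$ which is not one of the nine sums $\Fr^i x + \Fr^j x'$. The other pair sums have trace $2s$ or $2s'$, so they are not in $B$ either.
\end{proof}

\begin{lemma}
\label{R1cyclic}
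Types $56$, $57$, $58$, $59$ occur for all $q$.
\end{lemma}

\begin{proof}
Let $w \in W$ have order $n$ and characteristic polynomial $f$, and suppose that $\Lambda$ is generated by one $w$-orbit. We claim that $\pm w$ occur over every $\F_q$. Indeed, $\Lambda \cong \Z[t]/(f)$ with $t$ acting as $w$, and so $f$ divides $t^n - 1$. By the normal basis theorem $\F_{q^n} \cong \F_q[t]/(t^n - 1)$ with $t$ acting as $\Fr$ (cf. \cite[Lemma 4.1]{Kar26}). Multiplication by $(t^n - 1)/f$ embeds $\F_q[t]/(f)$ in this module. We get a homomorphism $\chi \colon \Lambda \to G_0$ with $\chi \circ w = \Fr \circ \chi$ and with kernel $p\Lambda$, where $p$ is the characteristic. This kernel contains no root, so the claim follows from Proposition~\ref{criterion}.

Read the indices of the $e_i$ modulo $7$, and let $\sigma \in W$ be the permutation $e_i \mapsto e_{i+1}$. For $k \in \{1, 2, 3\}$ consider the root $\alpha = \ell - e_k - e_{2k} - e_{3k}$. Since $\alpha - \sigma^k\alpha = e_{4k} - e_k$, the group generated by the $\sigma$-orbit of $\alpha$ contains all $e_i - e_j$, and hence equals $\Lambda$. So $-\sigma$ occurs. Its characteristic polynomial is $t^7 + 1$, which is that of type $57$.

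Now let $w$ be $\sigma$ followed by the reflection $v \mapsto v + (v \cdot \alpha)\alpha$. Then
$$
\sigma^j\alpha = w(\sigma^{j-1}\alpha) + c_j\alpha, \qquad \text{where } c_j = -(\sigma^j\alpha) \cdot \alpha,
$$
and by induction $\sigma^j\alpha = (w^j + c_1w^{j-1} + \ldots + c_j)\alpha$. Thus the $w$-orbit of $\alpha$ also generates $\Lambda$, and $w$ occurs. Since $\sigma^7 = 1$ and $c_7 = 2$, the case $j = 7$ shows that $f = t^7 + c_1t^6 + \ldots + c_6t + 1$. Here $c_j$ equals $1$, $0$, $-1$ for $j \equiv \pm k$, $\pm 2k$, $\pm 3k$ respectively. For $k = 1, 2, 3$ we get
$$
(t + 1)(t^6 - t^3 + 1), \qquad (t^5 + 1)(t^2 - t + 1), \qquad (t^3 + 1)(t^4 - t^2 + 1),
$$
the polynomials of types $56$, $59$ and $58$.
\end{proof}

\begin{lemma}
\label{R1not}
Type $49$ does not occur for $q \leqslant 8$, and types $53$, $55$, $60$ do not occur for $q = 2$.
\end{lemma}

\begin{proof}
Type $49$ is the element $-1$. If it occurs, then by Corollary~\ref{twist} there is a surface $X$ over $\F_q$ with trivial action on $\Pic(\XX)$. It is a blowup of $\Pro^2_{\F_q}$ at seven rational points, so it has $q^2 + 8q + 1$ rational points, and all its $56$ $(-1)$-curves are defined over $\F_q$.

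We begin with the count used in \cite[Lemma 2.1]{KR16}. At most four $(-1)$-curves pass through one point. Indeed, if $D$ is the sum of $m$ such curves, then the Hodge index theorem gives
$$
m^2 = (K \cdot D)^2 \geqslant 2D^2 \geqslant 2m(m - 2).
$$
Each $(-1)$-curve has intersection number $1$ with $27$ others, and meets them at rational points. Hence $27 \leqslant 3(q + 1)$, that is, $q \geqslant 8$.

Let $q = 8$. Then equality holds, so every rational point of a $(-1)$-curve lies on exactly four of them. Thus the $(-1)$-curves contain $56 \cdot 9/4 = 126$ of the $129$ rational points. Let $P$ be one of the other three. Under the double cover $X \to \Pro^2$, the nine rational lines through the image of $P$ pull back to nine anticanonical curves through $P$, which cover $X(\F_8)$. They are geometrically integral, since otherwise one of them would be a sum of two $(-1)$-curves. They have arithmetic genus $1$, so each has at most $14$ rational points: this is the Hasse bound for a smooth curve, and a singular one has at most $10$. Therefore $129 \leqslant 1 + 9 \cdot 13 = 118$, which is false.

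Finally, an element $w$ of type $53$, $55$ or $60$ satisfies $w^3 = -1$. So a surface of such a type over $\F_2$ would have type $49$ over $\F_8$. (This extension of the field is used for type $55$ in \cite{Tr16}.)
\end{proof}

It remains to put the lemmas together.

\begin{proof}[Proof of Theorem~\ref{main}]
For types $31$, $35$, $40$, $43$, $44$, $45$, $50$, $52$ existence is given by Lemmas~\ref{CBpairs} and~\ref{CBsigned}, and non-existence by Lemma~\ref{CBnot}. For types $49$, $51$, $53$--$60$ existence is given by Lemmas~\ref{R1pairs} and~\ref{R1cyclic}, and non-existence by Lemma~\ref{R1not}.
\end{proof}

\appendix

\section{Minimal conjugacy classes in $W(E_7)$}

By Carter's classification \cite[Tables 3 and 10]{Car72}, a conjugacy class in $W(E_7)$ is determined by its characteristic polynomial on $\Lambda$, apart from six pairs of classes with graphs $A_1^3$, $A_1^4$, $A_3 \times A_1$, $A_3 \times A_1^2$, $A_5$ and $A_5 \times A_1$. None of these appears in Table~\ref{table1}, so each type there is recognised by its polynomial. We write $\Phi_d$ for the $d$-th cyclotomic polynomial. The fourth column gives the representative used in the existence proof. A shape in round brackets stands for the permutation $w$ of Proposition~\ref{nine}, and square brackets are as in Section~3. The elements $\sigma$ and $w_k$ are those of Lemma~\ref{R1cyclic}, where $w_k$ is the element $w$ for the given $k$.

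\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & Graph & Polynomial & Representative & Occurs for \\
\hline
\hline
31 & $A_1^6$ & $\Phi_1\Phi_2^6$ & $-(1^6; 2,1)$ & $q \geqslant 5$ \\
35 & $A_3^2$ & $\Phi_1\Phi_2^2\Phi_4^2$ & $[2,2,1,1]$ & $q \geqslant 3$ \\
40 & $D_4 \times A_1^2$ & $\Phi_1\Phi_2^4\Phi_6$ & $-(2,1^4; 3)$ & $q \geqslant 3$ \\
43 & $D_6$ & $\Phi_1\Phi_2^2\Phi_{10}$ & $-(5,1; 2,1)$ & all $q$ \\
44 & $D_6(a_1)$ & $\Phi_1\Phi_4\Phi_8$ & $[2,4]$ & all $q$ \\
45 & $D_6(a_2)$ & $\Phi_1\Phi_2^2\Phi_6^2$ & $-(3,3; 2,1)$ & all $q$ \\
\hline
49 & $A_1^7$ & $\Phi_2^7$ & $-(1^6; 1^3)$ & $q \geqslant 9$ \\
50 & $A_3^2 \times A_1$ & $\Phi_2^3\Phi_4^2$ & $-[2,2]$ & $q \geqslant 3$ \\
51 & $A_5 \times A_2$ & $\Phi_2\Phi_3^2\Phi_6$ & $(6; 3)$ & all $q$ \\
52 & $A_7$ & $\Phi_2\Phi_4\Phi_8$ & $-[2,4]$ & all $q$ \\
53 & $D_4 \times A_1^3$ & $\Phi_2^5\Phi_6$ & $-(1^6; 3)$ & $q \geqslant 3$ \\
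54 & $D_6 \times A_1$ & $\Phi_2^3\Phi_{10}$ & $-(5,1; 1^3)$ & all $q$ \\
55 & $D_6(a_2) \times A_1$ & $\Phi_2^3\Phi_6^2$ & $-(3,3; 1^3)$ & $q \geqslant 3$ \\
56 & $E_7$ & $\Phi_2\Phi_{18}$ & $w_1$ & all $q$ \\
57 & $E_7(a_1)$ & $\Phi_2\Phi_{14}$ & $-\sigma$ & all $q$ \\
58 & $E_7(a_2)$ & $\Phi_2\Phi_6\Phi_{12}$ & $w_3$ & all $q$ \\
59 & $E_7(a_3)$ & $\Phi_2\Phi_6\Phi_{10}$ & $w_2$ & all $q$ \\
60 & $E_7(a_4)$ & $\Phi_2\Phi_6^3$ & $-(3,3; 3)$ & $q \geqslant 3$ \\
\hline
\end{tabular}
\end{center}
\caption{The types of minimal del Pezzo surfaces of degree $2$}
\label{table1}
\end{table}

\end{document}
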